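\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HOM}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
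\newcommand{\St}{\operatorname{St}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\co}{\colon}

\begin{document}

\title[Inertia spaces and orbifold Euler characteristics]{Inertia spaces and orbifold Euler characteristics of proper topological groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{orbifold Euler characteristic, universal Euler characteristic, proper topological groupoid, inertia space, o-minimal structure, compact Lie group.}
\subjclass[2020]{Primary 22A22, 57S15; Secondary 14P10, 22E40, 57R18}

\begin{abstract}
Farsi and Seaton proved that the $\Gamma$-Euler characteristic of an orbit space definable groupoid is the Euler characteristic of its $\Gamma$-inertia space, assuming that this space and its projection to the orbit space are definable. For proper groupoids, we show that this assumption holds for every finitely generated group $\Gamma$ if and only if it holds for $\Gamma=\mathbb{Z}$, if and only if the groupoid has no small subgroups over each piece of a finite definable partition of its orbit space. The assumption is therefore unnecessary for proper Lie groupoids, proper \'etale groupoids, and proper continuous actions of Lie groups. It cannot be removed in general: we construct a compact groupoid for which the two Euler characteristics are both defined and differ. We also prove that the $\Gamma$-Euler characteristics together determine the universal Euler characteristic exactly up to isomorphism of the isotropy groups as abstract groups.
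\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:Intro}

For a finite group acting on a closed manifold, the orbifold Euler characteristic of \cite{DHVW} can be computed in two ways. One can integrate the number of conjugacy classes in the isotropy group over the quotient, or one can take the Euler characteristic of the inertia orbifold. Higher-order versions appeared in \cite{AtiyahSegal,BryanFulman}, and Tamanoi \cite{Tamanoi} attached such an invariant to each finitely generated group $\Gamma$. Gusein-Zade, Luengo, and Melle-Hern\'andez \cite{GLM} extended the higher-order invariants to actions of compact Lie groups.

Farsi and Seaton \cite{FS} carried both descriptions over to orbit space definable groupoids $\G$. For finitely presented $\Gamma$, they defined
\begin{equation}
\label{eq:Def}
    \chi_\Gamma(\G)=\int_{|\G|}\chi\big(G_x\backslash\HOM(\Gamma,G_x)\big)\,d\chi,
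\end{equation}
where $G_x$ is the isotropy group of the object $x$. Their main result \cite[Theorem~4.13]{FS} is that
\begin{equation}
\label{eq:Main}
    \chi_\Gamma(\G)=\chi\big(|\Lambda_\Gamma\G|\big)
\end{equation}
if $\G$ is \emph{$\Gamma$-inertia definable}, meaning that the $\Gamma$-inertia space $|\Lambda_\Gamma\G|$ and its projection to $|\G|$ are definable. They verified this hypothesis for cocompact proper Lie groupoids and for semialgebraic actions of compact groups \cite[Lemmas~4.12 and 5.1]{FS}, using the smooth or semialgebraic structure of the objects and arrows. Since then, $\chi_\Gamma$ has been computed for linear actions and symplectic quotients \cite{FMS,PS}. Farsi, Proctor, and Seaton \cite{FPS}, extending \cite{GLMUniversal}, showed that every $\chi_\Gamma$ is a specialization of a \emph{universal Euler characteristic}. To our knowledge, the hypothesis of \eqref{eq:Main} has not been weakened.

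The left side of \eqref{eq:Main} requires no structure on the inertia space, so one would like to drop the hypothesis for all proper groupoids. Our first main result, Theorem~\ref{thrm:Main}, shows how far this is possible. A proper orbit space definable groupoid is $\Gamma$-inertia definable for all finitely generated $\Gamma$ if and only if it is so for $\Gamma=\Z$, if and only if it has no small subgroups over each piece of a finite definable partition of $|\G|$. The last condition is automatic for proper Lie groupoids, proper \'etale groupoids, and proper continuous actions of Lie groups. In particular, the comparison with \cite{GLM} made in \cite[Theorems~5.4 and 5.6]{FS} needs no semialgebraic structure on the space acted upon; see Theorem~\ref{thrm:Translation}. On the other hand, Theorem~\ref{thrm:Counter} gives a compact groupoid for which the two sides of \eqref{eq:Main} are defined and equal $1$ and $3$.

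The proof of Theorem~\ref{thrm:Main} cannot use slices, as a proper topological groupoid need not locally be a translation groupoid. We use instead the stability of almost homomorphisms, due to Grove, Karcher, and Ruh \cite{GKR} and applied to Lie groupoids by Zung \cite{Zung}. This produces homomorphisms between nearby isotropy groups, as the theorem of Montgomery and Zippin \cite{MZ} does for group actions, and from these we write down an embedding of the inertia space.

Our second main result, Theorem~\ref{thrm:Complete}, identifies the information carried by the numbers \eqref{eq:Def}. Two groupoids have the same $\chi_\Gamma$ for all finitely presented $\Gamma$ if and only if their universal Euler characteristics agree once compact Lie groups that are isomorphic \emph{as abstract groups} are identified. This identification is not vacuous, since no $\chi_\Gamma$ distinguishes $\UU(5)$ from $\UU(5)/\{\pm1\}$. For finite isotropy groups, the theorem follows from a counting argument of Lov\'asz \cite{Lovasz}. In general, we apply that argument to arithmetic subgroups of the isotropy groups, using Margulis superrigidity.

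The paper is organized as follows. Section~\ref{sec:Background} collects background. Section~\ref{sec:Isotropy} describes how the isotropy groups of a proper groupoid vary. In Section~\ref{sec:Inertia}, we prove Theorem~\ref{thrm:Main}, apply it to translation groupoids, and give the counterexamples. Section~\ref{sec:Universal}, which is independent of Sections~\ref{sec:Isotropy} and \ref{sec:Inertia}, contains the proof of Theorem~\ref{thrm:Complete}.

\section{Background and Definitions}
\label{sec:Background}

In this section, we set out our conventions and the known results that are used throughout.

\subsection{Proper groupoids and inertia spaces}

The object and arrow spaces $\G_0$ and $\G_1$ of a topological groupoid $\G$ are assumed to be Hausdorff and completely regular, which includes the paracompact Hausdorff spaces of \cite{FS}. The source and target maps $s,t$ are assumed to be open, so the orbit map $\pi\co\G_0\to|\G|$ is open. An arrow $h$ gives an isomorphism $c_h\co G_{s(h)}\to G_{t(h)}$ by conjugation. For $S\subseteq|\G|$, we write $\G_{|S}$ for the restriction of $\G$ to $\pi^{-1}(S)$. Its orbit space is the subspace $S$.

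A map is \emph{proper} if it is closed and has compact fibers. Proper maps are stable under products, base change, and restriction to closed subsets. If $g\circ E$ is proper and the codomain of $E$ is Hausdorff, then $E$ is proper; see \cite[Chapter~I, \S10]{Bourbaki}. The groupoid $\G$ is \emph{proper} if $(s,t)$ is. In \cite{FS}, it is only required that preimages of compact sets be compact; the two definitions agree if $\G_0$ is locally compact or first countable. If $\G$ is proper, then so is each $\G_{|S}$, and the following holds.
\begin{enumerate}
\item[(P)] Every neighborhood of $G_x$ in $\G_1$ contains all arrows between points of some neighborhood of $x$.
\end{enumerate}

Let $\Gamma$ be a group with $\ell\geq1$ generators. The set $\HOM(\Gamma,\G)$ of homomorphisms from $\Gamma$ to isotropy groups is a closed subspace of $\G_1^\ell$ on which $\G$ acts by conjugation. The \emph{$\Gamma$-inertia groupoid} is $\Lambda_\Gamma\G=\G\ltimes\HOM(\Gamma,\G)$, and the \emph{$\Gamma$-inertia space} is $|\Lambda_\Gamma\G|$. The anchor $\HOM(\Gamma,\G)\to\G_0$ induces the projection $f_\Gamma\co|\Lambda_\Gamma\G|\to|\G|$.

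\begin{lemma}
\label{lem:Proper}
If $\G$ is proper, then the map $f_\Gamma$ and the groupoid $\Lambda_\Gamma\G$ are proper.
\end{lemma}
\begin{proof}
Let $Z=\HOM(\Gamma,\G)$. The anchor is the restriction of $(s,t)^\ell$ to $Z$ and hence is proper. It takes closed invariant sets to closed invariant sets, so $f_\Gamma$ is closed. The fibers of $f_\Gamma$ are images of the compact spaces $\HOM(\Gamma,G_x)$. The map $(s,t)$ of $\Lambda_\Gamma\G$ is a closed embedding into $\G_1\times_{\G_0\times\G_0}(Z\times Z)$ followed by a base change of the map $(s,t)$ of $\G$.
\end{proof}

\subsection{Definable sets and $\Gamma$-Euler characteristics}
\label{subsec:Definable}

Fix an o-minimal structure on $\R$ containing the semialgebraic sets. A \emph{definable space} is a space with a chosen homeomorphism onto a definable subset of some $\R^n$. Its Euler characteristic is the sum of $(-1)^{\dim\sigma}$ over a decomposition into cells $\sigma$, and depends only on its topology \cite[Theorem~2.2]{Beke}. We use the following facts; see \cite[Chapters~8 and 9]{vdD} and \cite[Section~2.2]{FS}.
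\begin{itemize}
\item (Triangulation) A definable space is definably homeomorphic to a union of open simplices of a finite simplicial complex, compatibly with finitely many given definable subsets.
\item (Trivialization) A continuous definable map $f\co Y\to X$ is a product over each piece of a finite definable partition of $X$.
\item (Fubini) For such a map, $\chi(Y)=\int_X\chi(f^{-1}(\xi))\,d\chi(\xi)$, where $\int_Xw\,d\chi=\sum_kk\,\chi(w^{-1}(k))$.
\end{itemize}

For a compact Lie group $K$ and a finitely generated group $\Gamma$, put
\[
    R_\Gamma(K)=K\backslash\HOM(\Gamma,K).
\]
Compact Lie groups are real algebraic groups, and continuous homomorphisms between them are algebraic. By the Hilbert basis theorem, finitely many relations of $\Gamma$ suffice to cut out $\HOM(\Gamma,K)$ in $K^\ell$. So given finitely many $K$, there is a finitely presented group mapping onto $\Gamma$ that has the same homomorphisms to each of them. In particular, $R_\Gamma(K)$ is a compact semialgebraic set, which we regard as a subset of a Euclidean space. A continuous homomorphism $\theta\co K\to K'$ induces a continuous semialgebraic map $\theta_*\co R_\Gamma(K)\to R_\Gamma(K')$ that depends only on the conjugacy class of $\theta$.

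\begin{definition}[{\cite[Definitions~3.1 and 4.9]{FS}}]
A groupoid $\G$ is \emph{orbit space definable} if $|\G|$ is a definable space, each $G_x$ is a compact Lie group, and the partition of $|\G|$ by the isomorphism class of $G_x$ is finite with definable pieces. The pieces are called \emph{weak orbit types}. Such a groupoid is \emph{$\Gamma$-inertia definable} if $|\Lambda_\Gamma\G|$ can be made a definable space so that $f_\Gamma$ is definable.
\end{definition}

By the previous paragraph, \eqref{eq:Def} defines $\chi_\Gamma(\G)$ for every finitely generated $\Gamma$. Some finiteness condition on $\Gamma$ is needed, as $\HOM(\Q,\Sp^1)$ is a solenoid.

\subsection{Almost homomorphisms}

We regard each compact Lie group $K$ as a subgroup of some $\UU(n)$ and compare maps into $K$ using the supremum of the operator norm. The \emph{defect} of a map $r$ from a group or groupoid to $K$ is the supremum of $\|r(gh)-r(g)r(h)\|$ over composable pairs. The following is due to Grove, Karcher, and Ruh \cite{GKR}. We recall the argument to make clear that the constants do not depend on $H$.

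\begin{lemma}[Stability of homomorphisms]
\label{lem:Stability}
There are $\delta>0$ and $C\geq1$, depending only on $K\leq\UU(n)$, such that for every compact group $H$:
\begin{enumerate}
\item[(i)] two continuous homomorphisms $H\to K$ at distance at most $\delta$ are conjugate in $K$;
\item[(ii)] a continuous map $r\co H\to K$ of defect at most $\epsilon\leq\delta$ is within $C\epsilon$ of a continuous homomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be the Euclidean nearest point projection onto $K$ from a tubular neighborhood in the space of matrices. It commutes with left and right multiplication by $K$. If $\rho,\rho'$ are as in (i), then the Haar integral $A=\int_H\rho(h)\rho'(h)^{-1}dh$ is within $\delta$ of $1$ and satisfies $\rho(g)A\rho'(g)^{-1}=A$. So $p(A)$ conjugates $\rho'$ to $\rho$.

For (ii), put $a_g(h)=r(gh)r(h)^{-1}$ and $F(g)=\int_Ha_g(h)\,dh$. As $F(g)$ is an average of points of the submanifold $K$ within $\epsilon$ of $r(g)$, it is within $O(\epsilon^2)$ of $K$. Since $a_{gk}(h)=a_g(kh)a_k(h)$,
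\[
    F(gk)-F(g)F(k)=\int_H\big(a_g(kh)-F(g)\big)\big(a_k(h)-F(k)\big)\,dh,
\]
which has norm at most $4\epsilon^2$. Hence $p\circ F$ is within $O(\epsilon)$ of $r$ and has defect $O(\epsilon^2)$, with constants depending only on $K$. For small $\delta$, the iterates of this construction converge uniformly to the required homomorphism.
\end{proof}

\section{Isotropy groups of proper groupoids}
\label{sec:Isotropy}

In this section, we compare nearby isotropy groups. Throughout, $\G$ is a proper groupoid whose isotropy groups are compact Lie groups, $K$ is a compact Lie group, and homomorphisms are continuous. We write $[H,K]$ for the set of $K$-conjugacy classes of homomorphisms $H\to K$.

\subsection{Continuous families of homomorphisms}

Every homomorphism $\rho\co G_x\to K$ has a \emph{local extension}, by which we mean a continuous map $r\co W\to K$ on an open neighborhood $W$ of $G_x$ in $\G_1$ that restricts to $\rho$. Indeed, $G_x$ is compact and $\G_1$ is completely regular, so $\rho$ extends to a matrix-valued map, which we project to $K$. Fix $\epsilon>0$. The composable pairs $(g,h)$ for which $\|r(gh)-r(g)r(h)\|$ is undefined or at least $\epsilon$ form a closed subset of $\G_1\times\G_1$ missing the compact set $G_x\times G_x$. By (P), we conclude:
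\begin{enumerate}
\item[(D)] For each $\epsilon>0$, there is an open neighborhood $U$ of $x$ such that $r$ is defined and has defect at most $\epsilon$ on the arrows between points of $U$.
\end{enumerate}

\begin{definition}[Continuous families]
A \emph{$K$-family} on $V\subseteq|\G|$ is a choice of $\rho_y\in[G_y,K]$ for each $y\in\pi^{-1}(V)$ such that $\rho_{t(h)}\circ c_h=\rho_{s(h)}$ for all arrows $h$ over $V$. It is \emph{continuous at $x$} if, for a local extension $r$ of a representative of $\rho_x$, there are representatives $\tilde\rho_y$ of the $\rho_y$ with
\[
    \big\|\tilde\rho_y-r|_{G_y}\big\|\to0\qquad\text{as }y\to x.
\]
We let $\mathcal{F}_K$ be the sheaf on $|\G|$ whose sections over an open set $V$ are the $K$-families that are continuous at every point of $\pi^{-1}(V)$.
\end{definition}

By (P), continuity does not depend on the choice of $r$, and conjugating $r$ shows that it does not depend on the representative. It is preserved by composition with a homomorphism $K\to K'$.

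\begin{proposition}
\label{prop:Stalk}
Let $x\in\G_0$ and let $\Gamma$ be finitely generated.
\begin{enumerate}
\item[(i)] Evaluation at $x$ is a bijection from the stalk of $\mathcal{F}_K$ at $\pi(x)$ to $[G_x,K]$.
\item[(ii)] Composition with a section of $\mathcal{F}_K$ over $V$ is a continuous map $f_\Gamma^{-1}(V)\to R_\Gamma(K)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that a family that is continuous at $x$ is continuous at $x'=t(h)$ for any arrow $h$ with source $x$. Let $r$ and $r'$ be local extensions of $\tilde\rho_x$ and $\tilde\rho_x\circ c_h^{-1}$. On the space of pairs $(k,g)$ with $g\in G_{s(k)}$, the function $\|r'(kgk^{-1})-r(g)\|$ is defined and continuous near $\{h\}\times G_x$, and it vanishes on that set. By compactness and (P), it is less than a given $\epsilon$ whenever $k$ lies in a small neighborhood $N$ of $h$. Shrinking $N$, we also have $\|\tilde\rho_{s(k)}-r|_{G_{s(k)}}\|<\epsilon$ for $k\in N$. Then $\tilde\rho_{s(k)}\circ c_k^{-1}$ represents $\rho_{t(k)}$ and is within $2\epsilon$ of $r'$. As $t(N)$ is a neighborhood of $x'$, the claim follows.

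Two continuous families that agree at $x$ have representatives within $\delta$ of one another near $x$. They therefore agree near $\pi(x)$ by Lemma~\ref{lem:Stability}(i), so evaluation is injective.

For surjectivity, let $r$ be a local extension of $\rho\co G_x\to K$. Put $\epsilon=\delta/(2C+2)$ and choose $U$ as in (D). For $y\in U$, choose a homomorphism $\tilde\rho_y$ within $C\epsilon$ of $r|_{G_y}$, with $\tilde\rho_x=\rho$. If $h$ is an arrow from $y\in U$ to $y'\in U$, then $\|r(hgh^{-1})-r(h)r(g)r(h)^{-1}\|\leq2\epsilon$ for $g\in G_y$. So $\tilde\rho_{y'}\circ c_h$ is within $\delta$ of a conjugate of $\tilde\rho_y$, and hence is conjugate to it. The $\tilde\rho_y$ thus define a $K$-family on $\pi(U)$.

By the first paragraph, it suffices to check continuity at $y\in U$. Let $r'$ be a local extension of $\tilde\rho_y$. By (D) and Lemma~\ref{lem:Stability}(ii), there are homomorphisms $\rho'_z$ with $\|\rho'_z-r'|_{G_z}\|\to0$ as $z\to y$. By (P), $\|r'-r\|\leq(C+1)\epsilon$ on $G_z$ for $z$ near $y$. So $\rho'_z$ is eventually within $\delta$ of $\tilde\rho_z$ and represents the same class. This proves (i).

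For (ii), let $\phi_i\to\phi$ be a convergent net in $\HOM(\Gamma,\G)$ with base points $y_i\to x$. With $r$ and $\tilde\rho_y$ as in the definition of continuity, $\tilde\rho_{y_i}(\phi_i(\gamma))\to r(\phi(\gamma))$ for every $\gamma\in\Gamma$. So composition is continuous on the preimage of $V$ in $\HOM(\Gamma,\G)$, and it is constant on orbits.
\end{proof}

Taking $K=G_x$, the identity of $G_x$ extends to a germ of continuous families. We call its values $\spc_y\in[G_y,G_x]$, defined for $y$ near $x$, the \emph{specialization maps}. Those of $\G_{|S}$ are the restrictions of those of $\G$.

\subsection{Groupoids with no small subgroups}

Unlike the case of a group action, specialization maps need not be injective. The following condition governs this.

\begin{definition}[No small subgroups]
A topological groupoid is \emph{NSS} if every unit $1_x$ has a neighborhood in $\G_1$ that contains no nontrivial subgroup of any isotropy group. An orbit space definable groupoid is \emph{piecewise NSS} if $|\G|$ has a finite partition into definable sets $S$ such that each $\G_{|S}$ is NSS.
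\end{definition}

\begin{remark}
\label{rem:NSS}
An \'etale groupoid is NSS because its units are open. As Lie groups have no small subgroups, a groupoid is also NSS if its restriction to some neighborhood of each object has a homomorphism to a Lie group that is injective on isotropy groups. This applies to every translation groupoid of a Lie group action, and to every proper Lie groupoid by the slice theorem \cite[Corollary~3.11]{PPT}.
\end{remark}

\begin{lemma}
\label{lem:NSS}
The groupoid $\G$ is NSS if and only if, for each $x$, the map $\spc_y$ is injective for all $y$ near $x$.
\end{lemma}
\begin{proof}
Let $r\co W\to G_x$ be a local extension of the identity. Suppose $N$ is an open neighborhood of $1_x$ containing no nontrivial subgroup. Choose $\epsilon>0$ with $\|g-1\|>\epsilon$ on the compact set $G_x\smallsetminus N$. For $y$ near $x$, we have $G_y\subseteq N\cup\{g\in W:\|r(g)-1\|>\epsilon\}$ by (P), and $\spc_y$ has a representative within $\epsilon$ of $r$. Its kernel then lies in $N$ and is trivial.

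Conversely, suppose that for $y$ in a neighborhood $U$ of $x$, the map $\spc_y$ is injective and has a representative within $1/2$ of $r$. No nontrivial subgroup of $\UU(n)$ lies within distance $1$ of the identity. So $\{g\in W:s(g)\in U,\ \|r(g)-1\|<1/2\}$ contains no nontrivial subgroup.
\end{proof}

\begin{notation}
\label{not:Triang}
Let $\G$ be orbit space definable and piecewise NSS. By triangulation, we identify $X=|\G|$ with the union of a set $\Sigma$ of open simplices of a finite complex, in such a way that each $\sigma\in\Sigma$ lies in a weak orbit type and $\G_{|\sigma}$ is NSS. Write $\sigma\leq\tau$ if $\sigma$ is a face of $\tau$. Let $\lambda_\sigma\co X\to[0,1]$ be the product of the barycentric coordinates of the vertices of $\sigma$. It is positive exactly on the open star $\St(\sigma)$, the union of the $\tau\in\Sigma$ with $\sigma\leq\tau$. Fix an object $x_\sigma$ over each $\sigma$ and put $G_\sigma=G_{x_\sigma}$.
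\end{notation}

\begin{proposition}[Families on open stars]
\label{prop:Star}
For each $\sigma\in\Sigma$, there is a continuous $G_\sigma$-family $\rho^\sigma$ on $\St(\sigma)$ that consists of isomorphisms over $\sigma$. Any continuous $K$-family on an open set containing $\sigma$ agrees over $\sigma$ with $\theta\circ\rho^\sigma$ for a single homomorphism $\theta\co G_\sigma\to K$.
\end{proposition}
\begin{proof}
Let $x$ lie over $\sigma$. For $y$ near $x$ and over $\sigma$, the map $\spc_y$ is an injection between isomorphic compact Lie groups, hence an isomorphism. By Proposition~\ref{prop:Stalk}(i), the sections $\theta\circ\spc$ with $\theta\in[G_x,K]$ then run bijectively through the stalk at $\pi(y)$. So the restriction of $\mathcal{F}_K$ to $\sigma$ is locally constant, and it is constant because $\sigma$ is convex. This description also shows that a section over $\sigma$ is an isomorphism either everywhere or nowhere. It is therefore enough to show that every germ at $\pi(x_\sigma)$ extends to $\St(\sigma)$, and to let $\rho^\sigma$ extend the identity of $G_\sigma$.

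This is the usual argument for sheaves that are constant on simplices; compare \cite[Section~8.1]{KS}. Represent the germ on $B\cap X\subseteq\St(\sigma)$, where $B$ is an open ball about $\pi(x_\sigma)$. For each $\tau\geq\sigma$, the set $B\cap\tau$ is nonempty and convex, so the section extends uniquely along $\tau$. Together these extensions form a family $a$ on $\St(\sigma)$.

Fix $\tau\geq\sigma$, and call a point of $\tau$ \emph{good} if $a$ is a section of $\mathcal{F}_K$ near it. Given $\eta\in\tau$, choose a ball $B'$ about $\eta$ with $B'\cap X\subseteq\St(\tau)$ and a section $b$ over $B'\cap X$ that agrees with $a$ at $\eta$. For each $\tau'\geq\tau$, the families $a$ and $b$ agree everywhere or nowhere on the convex set $B'\cap\tau'$. In particular, they agree on $B'\cap\tau$. If they agree for every $\tau'$, then all points of $B'\cap\tau$ are good. Otherwise none is, by Proposition~\ref{prop:Stalk}(i). So the good points are open and closed in $\tau$. As they include $B\cap\tau$, every point is good.
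\end{proof}

\section{Definability of the $\Gamma$-inertia space}
\label{sec:Inertia}

In this section, we characterize inertia definability for proper groupoids and show what can go wrong without it.

\subsection{The characterization}

The next lemma lets us detect small subgroups in the $\Z$-inertia space.

\begin{lemma}
\label{lem:NearHomeo}
Let $G$ be a compact Lie group and $R=R_\Z(G)$. There is an $\epsilon>0$ with the following property. If $\rho$ is a continuous endomorphism of $G$, and $h$ is a homeomorphism of $R$ such that $\rho_*\circ h$ is within $\epsilon$ of the identity, then $\rho$ is injective.
\end{lemma}
\begin{proof}
For small $\epsilon$, the map $\rho_*\circ h$ preserves each component of $R$, so $\rho_*$ is bijective on components. The image $R^\circ$ of the identity component $G^\circ$ is a component of $R$ and is preserved by $\rho_*$. Hence $\ker\rho\subseteq G^\circ$ and $h(R^\circ)=R^\circ$. Let $T$ be a maximal torus. Every element of $G^\circ$ is conjugate into $T$, so it suffices to show that $\rho$ is injective on $T$. We may assume that $T$ is nontrivial and, after conjugating $\rho$, that $\rho(T)\subseteq T$.

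We have $R^\circ=W\backslash T$, where the finite group $W=N_G(T)/C_G(T)$ acts faithfully. Choose a closed ball $B\subset T$ with pairwise disjoint $W$-translates and identify it with its image in $R^\circ$. Let $B''\subset B'\subset B$ be strictly smaller concentric closed balls. By the Brouwer fixed point theorem, we may take $\epsilon$ so small that every continuous map $B'\to R$ within $\epsilon$ of the inclusion has $B''$ in its image. Applying this to $\rho_*\circ h$ shows that $W\rho(T)$ has interior points. So $\rho\co T\to T$ is a covering, say of degree $k$.

The preimage of $B'$ under $T\xrightarrow{\rho}T\to R^\circ$ is a $W$-invariant disjoint union of $k|W|$ balls, each mapped homeomorphically onto $B'$. If $k\geq2$, then two of these balls lie in different $W$-orbits. They give sections $s_1,s_2\co B'\to R^\circ$ of $\rho_*$ with disjoint images. The maps $h^{-1}\circ s_i$ are sections of $\rho_*\circ h$, so they are within $\epsilon$ of the inclusion. Their images are disjoint and both contain $B''$, a contradiction.
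\end{proof}

\begin{theorem}[Characterization of inertia definability]
\label{thrm:Main}
For a proper orbit space definable groupoid $\G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\G$ is piecewise NSS.
\item[(ii)] $\G$ is $\Z$-inertia definable.
\item[(iii)] $\G$ is $\Gamma$-inertia definable for every finitely generated group $\Gamma$.
\end{enumerate}
If these hold, then for every finitely generated $\Gamma$, the groupoid $\Lambda_\Gamma\G$ is again proper, orbit space definable, and piecewise NSS, and
\[
    \chi_\Gamma(\G)=\chi\big(|\Lambda_\Gamma\G|\big).
\]
\end{theorem}
\begin{proof}
Assume (i). We use Notation~\ref{not:Triang} and write $Y=|\Lambda_\Gamma\G|$ and $f=f_\Gamma$. By Propositions~\ref{prop:Stalk}(ii) and \ref{prop:Star}, the family $\rho^\sigma$ induces a continuous map
\[
    P_\sigma\co f^{-1}(\St(\sigma))\to R_\Gamma(G_\sigma)\subset\R^{n_\sigma}.
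\]
As $\rho^\tau$ consists of isomorphisms over $\tau$, the map
\begin{equation}
\label{eq:Chart}
    (f,P_\tau)\co f^{-1}(\tau)\to\tau\times R_\Gamma(G_\tau)
\end{equation}
is a bijection. For $\sigma\leq\tau$, Proposition~\ref{prop:Star} gives a homomorphism $\theta_{\sigma\tau}\co G_\tau\to G_\sigma$ such that $P_\sigma=(\theta_{\sigma\tau})_*\circ P_\tau$ on $f^{-1}(\tau)$. Define
\[
    E\co Y\to X\times\prod_{\sigma\in\Sigma}\R^{n_\sigma},\qquad
    E(y)=\Big(f(y),\ \big(\lambda_\sigma(f(y))\,P_\sigma(y)\big)_{\sigma\in\Sigma}\Big),
\]
where the $\sigma$-component is $0$ if $f(y)\notin\St(\sigma)$. This map is continuous because each $P_\sigma$ is bounded, and it is injective because \eqref{eq:Chart} is. Its first component is proper by Lemma~\ref{lem:Proper}, so $E$ is proper and hence an embedding.

Composing the inverse of \eqref{eq:Chart} with $E$ gives the map
\[
    (\xi,u)\mapsto\Big(\xi,\ \big(\lambda_\sigma(\xi)\,(\theta_{\sigma\tau})_*(u)\big)_{\sigma\leq\tau},\ (0)_{\sigma\not\leq\tau}\Big),
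\]
which is continuous and semialgebraic. So $E(Y)$ is a finite union of semialgebraic sets, $f$ is definable, and \eqref{eq:Chart} is a definable homeomorphism. This proves (iii), and
\[
    \chi(Y)=\sum_{\tau\in\Sigma}(-1)^{\dim\tau}\chi\big(R_\Gamma(G_\tau)\big)=\chi_\Gamma(\G).
\]

Under \eqref{eq:Chart}, the isotropy group of $\Lambda_\Gamma\G$ at $(\xi,[\phi])$ is isomorphic to the centralizer $C_{G_\tau}(\phi)$. The semialgebraic $G_\tau$-set $\HOM(\Gamma,G_\tau)$ has finitely many weak orbit types, each semialgebraic \cite[Corollary~3.6]{FS}. So $\Lambda_\Gamma\G$ is orbit space definable. It is proper by Lemma~\ref{lem:Proper}. It is NSS over each $f^{-1}(\tau)$ because $\Lambda_\Gamma\G\to\G$ is injective on isotropy groups.

Clearly (iii) implies (ii). Assume (ii), and partition $|\G|$ into finitely many definable sets $S$, each contained in a weak orbit type, over which $f_\Z$ is a product. Fix $x$ with $\xi=\pi(x)\in S$, and let $R=R_\Z(G_x)$. For each $y$, the continuous bijection $R_\Z(G_y)\to f_\Z^{-1}(\pi(y))$ is a homeomorphism, as its domain is compact and its codomain is Hausdorff. The trivialization gives homeomorphisms $h_\eta\co R\to f_\Z^{-1}(\eta)$, jointly continuous on $S\times R$, and we may assume that $h_\xi$ is the identity. By Proposition~\ref{prop:Stalk}(ii) and the compactness of $R$, the maps $(\spc_y)_*\circ h_{\pi(y)}$ converge uniformly to the identity of $R$ as $y\to x$ in $\pi^{-1}(S)$. Since $G_y\cong G_x$, Lemma~\ref{lem:NearHomeo} shows that $\spc_y$ is eventually injective. So $\G_{|S}$ is NSS by Lemma~\ref{lem:NSS}, and (i) holds.
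\end{proof}

By Remark~\ref{rem:NSS}, we obtain the following.

\begin{corollary}
Let $\G$ be a proper Lie groupoid, a proper \'etale groupoid, or the translation groupoid of a proper continuous action of a Lie group. If $\G$ is orbit space definable, then it is $\Gamma$-inertia definable and satisfies \eqref{eq:Main} for every finitely generated $\Gamma$.
\end{corollary}

\subsection{Translation groupoids}

Let the compact Lie group $G$ act on a space $A$, and write $A^\phi$ for the fixed set of a homomorphism or element $\phi$. The higher-order orbifold Euler characteristics of \cite{GLM} are given by $\chi^{(0)}(A,G)=\chi(G\backslash A)$ and
\[
    \chi^{(\ell)}(A,G)=\int_{R_\Z(G)}\chi^{(\ell-1)}\big(A^g,C_G(g)\big)\,d\chi([g]).
\]
The following was proved for semialgebraic $G$-sets in \cite[Theorems~5.4 and 5.6]{FS}. Once definability is known, the use of Fubini's theorem is the same as there.

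\begin{theorem}[$\chi_\Gamma$ for continuous actions]
\label{thrm:Translation}
Let $A$ be a completely regular Hausdorff $G$-space such that $G\ltimes A$ is orbit space definable, and let $\Gamma$ be finitely generated. Then $C_G(\phi)\ltimes A^\phi$ is orbit space definable for each $\phi\in\HOM(\Gamma,G)$, and
\[
    \chi_\Gamma(G\ltimes A)=\int_{R_\Gamma(G)}\chi\big(C_G(\phi)\backslash A^\phi\big)\,d\chi([\phi]).
\]
Moreover, $\chi^{(\ell)}(A,G)$ is defined and equals $\chi_{\Z^\ell}(G\ltimes A)$ for all $\ell\geq0$.
\end{theorem}
\begin{proof}
The inclusions of the isotropy groups in $G$ form a continuous $G$-family on $G\backslash A$, with the projection $G\times A\to G$ as local extension. Let $q_\Gamma\co|\Lambda_\Gamma(G\ltimes A)|\to R_\Gamma(G)$ be the induced map. By Proposition~\ref{prop:Star}, it has the form $\theta_*\circ P_\tau$ over each simplex $\tau$, so it is definable for the embedding $E$ above.

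Orbit maps of compact groups are closed, so $A^\phi\to q_\Gamma^{-1}([\phi])$ induces a homeomorphism from $C_G(\phi)\backslash A^\phi$ onto this fiber. It preserves isotropy groups. The first two claims now follow from Theorem~\ref{thrm:Main} and Fubini's theorem. For the last, compose $q_{\Z^\ell}$ with the map $R_{\Z^\ell}(G)\to R_\Z(G)$ given by the last generator. In the same way, the fiber over $[g]$ is $|\Lambda_{\Z^{\ell-1}}(C_G(g)\ltimes A^g)|$. By induction on $\ell$, its Euler characteristic is $\chi^{(\ell-1)}(A^g,C_G(g))$, and Fubini's theorem completes the proof.
\end{proof}

\subsection{Examples}

We first construct compact groupoids with prescribed specialization maps.

\begin{lemma}
\label{lem:Zigzag}
Let $\mu$ and $\nu$ be endomorphisms of a finite group $G$. There is a groupoid $\G$ with compact metrizable object and arrow spaces and orbit space $[0,1]$ whose isotropy group is trivial over $0$ and isomorphic to $G$ elsewhere, with the following property. For finitely generated $\Gamma$, the space $|\Lambda_\Gamma\G|$ is the one-point compactification of the graph that has, for each $u\in R_\Gamma(G)$ and $n\geq1$, a vertex $(u,n)$ and an edge from $(\mu_*u,n)$ to $(\nu_*u,n+1)$.
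\end{lemma}
\begin{proof}
Let $L=G\times G\times G$ with projections $p,p_0,p_1$, where subscripts are read modulo $2$. For $\xi\in[0,1]$, define subgroups $N_\xi\leq H_\xi\leq L$, with $N_\xi$ normal in $L$, as follows.
\begin{itemize}
\item If $\xi=0$, then $N_\xi=H_\xi=L$.
\item If $\xi=1/n$, then $N_\xi=\ker p_n$ and $H_\xi=L$.
\item If $\xi\in I_n=(\frac1{n+1},\frac1n)$, then $N_\xi=1$ and $H_\xi=\{l:p_n(l)=\mu p(l),\ p_{n+1}(l)=\nu p(l)\}$.
\end{itemize}
Let $\G_0=\{(lH_\xi,\xi)\}$ and $\G_1=\{(kN_\xi,lH_\xi,\xi)\}$, topologized as quotients of $L\times[0,1]$ and $L\times L\times[0,1]$. The arrow $(kN_\xi,lH_\xi,\xi)$ goes from $(lH_\xi,\xi)$ to $(klH_\xi,\xi)$, and arrows are multiplied in $L/N_\xi$. The sets $\{(l,\xi):l\in H_\xi\}$ and $\{(l,\xi):l\in N_\xi\}$ are closed, so $\G_0$ and $\G_1$ are compact and metrizable. The structure maps are continuous because they lift to the compact spaces $L^i\times[0,1]$. The source map is open because its composition with the surjection $L\times\G_0\to\G_1$ is a projection. The isotropy group over $\xi$ is $H_\xi/N_\xi$, which we identify with $G$ by $p_n$ at $1/n$ and by $p$ on $I_n$.

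The space $|\Lambda_\Gamma\G|=L\backslash\HOM(\Gamma,\G)$ is compact Hausdorff and has one point over $0$. Given $\phi\co\Gamma\to G$ and $n$, let $\tilde\phi\co\Gamma\to L$ be its lift to the subgroup attached to $I_n$. The path $\xi\mapsto(\tilde\phi N_\xi,H_\xi,\xi)$ on $\overline{I_n}$ joins the class of $\mu\phi$ over $1/n$ to that of $\nu\phi$ over $1/(n+1)$. These paths give a continuous bijection from the graph to $f_\Gamma^{-1}((0,1])$. It is a homeomorphism over each $[1/m,1]$ by compactness, and the lemma follows.
\end{proof}

These groupoids are proper and orbit space definable. Since $\chi((0,1])=0$, they satisfy $\chi_\Gamma(\G)=1$ for every $\Gamma$.

\begin{example}
Take $G=\Z/2\Z$ and $\Gamma=\Z$, with $\mu$ trivial and $\nu$ the identity. The graph has infinitely many vertices of degree $3$. So $|\Lambda_\Z\G|$ is not a finite polyhedron, and hence is not homeomorphic to a definable set.
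\end{example}

With a larger group $G$, we can make the graph fold back and forth instead of branching.

\begin{theorem}[The two Euler characteristics can differ]
\label{thrm:Counter}
Let $Q=\GL(3,\F_2)$. There is a proper orbit space definable groupoid $\G$, with compact metrizable object and arrow spaces and finite isotropy groups, such that $|\Lambda_Q\G|$ is homeomorphic to a finite graph and
\[
    \chi_Q(\G)=1,\qquad\chi\big(|\Lambda_Q\G|\big)=3.
\]
\end{theorem}
\begin{proof}
Recall that $Q$ is simple of order $168$ with outer automorphism group of order $2$. For the natural module $V=\F_2^3$, we have $H^1(Q,V)\cong H^1(Q,V^*)\cong\F_2$; see \cite{Bell}. Let $G\leq\GL(5,\F_2)$ consist of the block matrices
\[
    \begin{pmatrix}1&w&z\\0&q&v\\0&0&1\end{pmatrix},\qquad q\in Q,\ v\in V,\ w\in V^*,\ z\in\F_2.
\]
The kernel of $G\to Q$ is a $2$-group, so a nontrivial homomorphism $Q\to G$ projects to an automorphism of $Q$. Hence $R_Q(G)$ consists of the trivial class and two copies of the set of conjugacy classes of splittings of $G\to Q$.

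The subgroups $A=\{w=0,\,z=0\}=V\rtimes Q$ and $A'=\{v=0,\,z=0\}=V^*\rtimes Q$ are retracts of $G$, via the lower right and upper left $4\times4$ blocks. A splitting therefore has an invariant $(a,b)\in H^1(Q,V)\times H^1(Q,V^*)=\F_2^2$. This invariant determines it up to conjugacy, because $G$ is a central extension of $(V\oplus V^*)\rtimes Q$ by $\F_2$ and $\HOM(Q,\F_2)=0$. The values $00$, $10$, and $01$ are realized inside $A$ and $A'$.

We claim that $11$ does not occur. Otherwise $M=\F_2^5$ is a $Q$-module with submodules $M_1\subset M_4$ and successive quotients $\F_2,V,\F_2$, such that neither $M/M_1$ nor $M_4$ splits. Let $B\leq Q$ have order $21$ and let $C\leq B$ have order $7$. By Maschke's theorem, $B$ fixes some $m\notin M_4$. The submodule generated by $m$ maps onto $M/M_1$, because $V$ is irreducible and $M/M_1$ does not split. It then contains $M_4$, because $M_4$ does not split. So $M$ is a proper quotient of the $8$-dimensional permutation module $\F_2[Q/B]$. A Sylow $2$-subgroup is transitive on $Q/B$ and fixes a nonzero vector of the kernel, so the kernel contains the constants. As $C$ has odd order and two orbits on $Q/B$, we get $\dim M^C\leq1$. But the two trivial composition factors give $\dim M^C\geq2$, which proves the claim.

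Adding a cohomologically nontrivial cocycle to the $V$-coordinate is an automorphism of $A$ over $Q$ that exchanges its two classes of splittings. Let $\mu$ be the retraction $G\to A$ followed by this automorphism and the inclusion, and define $\nu$ in the same way using $A'$. On each copy of $\{00,10,01\}$, we have $\mu_*(a,b)=(a+1,0)$ and $\nu_*(a,b)=(0,b+1)$. In the graph of Lemma~\ref{lem:Zigzag}, the three corresponding edges at level $n$ form the path
\[
    (00,n),\quad(01,n+1),\quad(10,n),\quad(00,n+1).
\]
These paths concatenate to a ray that misses only the isolated vertex $(01,1)$. The trivial class contributes one more ray. So $|\Lambda_Q\G|$ consists of three arcs with a common endpoint and two isolated points, and its Euler characteristic is $3$.
\end{proof}

We do not know whether there is such an example with $\Gamma=\Z$.

\begin{example}
Properness is needed in Theorem~\ref{thrm:Main}. Glue two copies of $[0,1]$ along the Cantor set $D$, and let $(a,b)\in(\Z/2\Z)^2$ exchange the copies if $a\neq0$. From the translation groupoid, delete the arrows over $D$ with $b\neq0$. The result is an \'etale groupoid with orbit space $[0,1]$ and all isotropy groups of order $2$. Its $\Z$-inertia space $[0,1]\sqcup D\sqcup([0,1]\smallsetminus D)$ is not definable.
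\end{example}

\section{$\Gamma$-Euler characteristics and the universal Euler characteristic}
\label{sec:Universal}

In this section, we determine when two orbit space definable groupoids, proper or not, have the same $\Gamma$-Euler characteristics. The universal Euler characteristic $\chi^{\mathrm{un}}(\G)$ of \cite{FPS} is the formal sum of the isomorphism classes of compact Lie groups $K$, each weighted by the Euler characteristic of its weak orbit type. Replacing $K$ by
\[
    e_\Gamma(K)=\chi\big(R_\Gamma(K)\big)
\]
gives $\chi_\Gamma(\G)$. So we must find all linear relations among the functions $\Gamma\mapsto e_\Gamma(K)$.

\begin{notation}
For a compact Lie group $G$, let $S$ be the commutator subgroup of $G^\circ$ and let $T$ be the identity component of the center of $G^\circ$. Then $G^\circ=ST$ and $S\cap T$ is finite. Fix a basis of the Lie algebra $\mathfrak{s}$ of $S$ that has rational structure constants and is a union of bases of the simple factors. We write $\Ad(g)$ for the matrix of $g\in G$ acting on $\mathfrak{s}$. For a real closed subfield $\Bbbk\subseteq\R$, let $S_\Bbbk$ be the group of $g\in S$ such that $\Ad(g)$ has entries in $\Bbbk$. By Tarski's transfer principle, $\Bbbk$-points are dense in $\Aut(\mathfrak{s})$, so $S_\Bbbk$ is dense in $S$. An \emph{abstract} homomorphism is one that is not assumed to be continuous.
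\end{notation}

\subsection{Abstractly isomorphic groups}

For $\Bbbk=\R$, the following is van der Waerden's theorem \cite{vdW}, and we follow his proof.

\begin{lemma}
\label{lem:vdW}
Every abstract homomorphism $j$ from $S_\Bbbk$ to a compact Lie group extends to a continuous homomorphism on $S$.
\end{lemma}
\begin{proof}
It suffices to prove continuity at $1$. Let $\epsilon>0$ and $d=\dim S$. Choose a sequence in $S_\Bbbk$ whose terms act in pairwise distinct ways on every simple factor of $\mathfrak{s}$. By compactness, the quotient $a$ of two of its terms satisfies $\|j(a)-1\|<\epsilon$. The subspace $(\Ad(a)-1)\mathfrak{s}$ generates $\mathfrak{s}$ as an ideal, so its translates by suitable $c_1,\ldots,c_d\in S_\Bbbk$ span $\mathfrak{s}$. Hence
\[
    w\co S^d\to S,\qquad w(b_1,\ldots,b_d)=\prod_{i=1}^dc_i\,(ab_ia^{-1}b_i^{-1})\,c_i^{-1}
\]
is a submersion at the identity. Near the identity, $\Ad$ identifies $w$ with a semialgebraic map defined over $\Bbbk$. By transfer, every $g\in S_\Bbbk$ near $1$ equals $w(b_1,\ldots,b_d)$ with $b_i\in S_\Bbbk$. Then $\|j(g)-1\|\leq2d\epsilon$.
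\end{proof}

\begin{proposition}
\label{prop:Abstract}
If the compact Lie groups $G$ and $H$ are abstractly isomorphic, then $e_\Gamma(G)=e_\Gamma(H)$ for every finitely generated $\Gamma$.
\end{proposition}
\begin{proof}
The identity component of a compact Lie group is divisible, so it is the smallest subgroup of finite index. An abstract isomorphism $\theta\co G\to H$ therefore takes $G^\circ$, $S$, and $T$ to their counterparts in $H$. It is continuous on $S$ by Lemma~\ref{lem:vdW}, so it identifies the Lie group $G/T$ with the corresponding quotient of $H$. By Fubini's theorem, it suffices to show that the fibers of $R_\Gamma(G)$ and $R_\Gamma(H)$ over each $[\psi]\in R_\Gamma(G/T)$ have the same Euler characteristic.

The fiber in $R_\Gamma(G)$ is $C\backslash\mathcal{L}$, where $\mathcal{L}$ is the set of lifts of $\psi$ to $G$ and $C\leq G$ is the preimage of the centralizer of $\psi$. If $\mathcal{L}$ is nonempty, it is a torsor under the compact abelian Lie group of cocycles $Z^1(\Gamma,T)$, and $C$ acts by affine maps. As $C^\circ$ centralizes $T$, it acts by translations. So $\mathcal{L}'=C^\circ\backslash\mathcal{L}$ is again a torsor under a compact abelian Lie group, with an affine action of the finite group $C/C^\circ$. The Lefschetz formula gives
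\[
    \chi(C\backslash\mathcal{L})=\frac1{|C/C^\circ|}\sum_{c\in C/C^\circ}\chi\big((\mathcal{L}')^c\big).
\]
Each fixed set $(\mathcal{L}')^c$ is empty or a torsor under a compact abelian Lie group. Its Euler characteristic is thus its cardinality if it is finite, and $0$ otherwise. Since $\theta$ carries $\mathcal{L}$, $C$, and $C^\circ$ bijectively and equivariantly to their counterparts for $H$, the sums for $G$ and $H$ agree.
\end{proof}

\begin{example}
\label{ex:U5}
For $i=1,2$, let $K_i=(\SU(5)\times\Sp^1)/\{(\zeta I,\zeta^{-i}):\zeta^5=1\}$, so that $K_1\cong\UU(5)$ and $K_2\cong\UU(5)/\{\pm1\}$. These are not isomorphic as Lie groups; compare \cite{Baum}. Indeed, an isomorphism would restrict to automorphisms of $\SU(5)$ and $\Sp^1$, each acting on fifth roots of unity by $\zeta\mapsto\zeta^{\pm1}$, while $2\not\equiv\pm1\pmod5$. However, the $5$-primary torsion of $\Sp^1$ is a direct summand of the abstract group $\Sp^1$. Squaring on this summand and fixing a complement induces an abstract isomorphism $K_1\to K_2$. So $e_\Gamma(K_1)=e_\Gamma(K_2)$ for all finitely generated $\Gamma$.
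\end{example}

\subsection{Rigid subgroups}

Call a finitely generated group $\Gamma$ \emph{rigid} if $R_\Gamma(K)$ is finite for every compact Lie group $K$. We need two classical results.
\begin{itemize}
\item (Weil \cite{Weil}) If $\Gamma$ is finitely generated, $\phi\in\HOM(\Gamma,K)$, and $H^1(\Gamma,\operatorname{Lie}K)=0$ for the action through $\phi$, then the conjugacy class of $\phi$ is open in $\HOM(\Gamma,K)$.
\item (Margulis \cite[Chapter~VIII, Theorem~B]{Margulis}) Let $\mathbf{S}$ be a simply connected, absolutely almost simple group over a number field $k$. Let $\Omega$ be a finite set of places, containing the archimedean ones, with $\sum_{v\in\Omega}\operatorname{rank}_{k_v}\mathbf{S}\geq2$. Then every finite-dimensional complex representation of an $\Omega$-arithmetic subgroup agrees, on a subgroup of finite index, with an algebraic representation of $\operatorname{Res}_{k/\Q}\mathbf{S}$.
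\end{itemize}

A compact Lie group $G$ has a finite subgroup $F$ meeting every component, by Lee's supplement theorem \cite[Chapter~6]{HM}. Let $T[m]$ be the $m$-torsion subgroup of $T$. Then $G_m=S\,T[m]\,F$ is a closed subgroup of $G$ with identity component $S$. Let $\Bbbk$ now be the field of real algebraic numbers, and put
\[
    G_\infty=\bigcup_mG_m=S\,T_\tor\,F,\qquad
    \Delta=\{g\in G_\infty:\Ad(g)\text{ has entries in }\Bbbk\}.
\]
We have $\Delta\cap S=S_\Bbbk$. Also $G_\infty=S\Delta$, because each component of $\Aut(\mathfrak{s})$ has a $\Bbbk$-point.

\begin{lemma}
\label{lem:Rigid}
The group $\Delta$ is the union of a chain $\Gamma_1\leq\Gamma_2\leq\cdots$ of rigid subgroups.
\end{lemma}
\begin{proof}
Let $\mathbf{S}=\prod_i\mathbf{S}_i$ be the simply connected $\Q$-group defined by the rational structure on $\mathfrak{s}$, where the $\mathbf{S}_i$ are absolutely almost simple. Each $\mathbf{S}_i$ is isotropic over $\Q_p$ for almost all $p$, and we fix two primes at which all of them are. Let $k\subset\R$ be a number field, let $N$ be a multiple of the two primes, and put $O=\mathcal{O}_k[1/N]$. The groups
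\[
    \Gamma=\{g\in G_m:\Ad(g)\in\GL(\dim S,O)\}
\]
form a countable directed family with union $\Delta$ as $m$, $k$, and $N$ vary. It suffices to show that each is rigid.

The map $\Ad$ has finite kernel on $G_m$. Isogenies preserve $\Omega$-arithmetic subgroups, and these subgroups are finitely generated \cite[Section~5.4]{PR}. So there are subgroups $\Lambda_i\leq\mathbf{S}_i(O)$ of finite index such that the covering $\mathbf{S}(\R)\to S$ maps $\prod_i\Lambda_i$ onto a subgroup of finite index in $\Gamma$, and $\Gamma$ is finitely generated.

The two primes ensure that Margulis' theorem applies to $\Lambda_i$. Subgroups of finite index in $\Lambda_i$ are Zariski dense in the semisimple group $\operatorname{Res}_{k/\Q}\mathbf{S}_i$. So every finite-dimensional complex representation of $\Lambda_i$ is completely reducible, and $H^1(\Lambda_i,M)=0$ for every such representation $M$. This vanishing property passes to finite products, to quotients, and to overgroups of finite index, so it holds for $\Gamma$. By Weil's theorem, the compact space $R_\Gamma(K)$ is discrete.
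\end{proof}

We order the pairs $(\dim G,|G/G^\circ|)$ lexicographically and call this pair the \emph{size} of $G$.

\begin{lemma}
\label{lem:Recognize}
Let $H$ be a compact Lie group whose size is at most that of $G$. If every $\Gamma_n$ in Lemma~\ref{lem:Rigid} embeds in $H$, then $G$ and $H$ are abstractly isomorphic.
\end{lemma}
\begin{proof}
The conjugacy classes of embeddings $\Gamma_n\to H$ form an inverse system of nonempty finite sets. Choosing a compatible sequence of classes and conjugating successively, we get an injective homomorphism $j\co\Delta\to H$. Its restriction to $S_\Bbbk$ extends continuously to $S$ by Lemma~\ref{lem:vdW}. By density, the extension is equivariant for conjugation by $\Delta$. So $j$ extends to a homomorphism on $G_\infty=S\Delta$, still denoted $j$.

This extension is injective. A nontrivial closed normal subgroup of $S$ is central or contains a simple factor, and in either case it meets $S_\Bbbk$ nontrivially. So $\ker j\cap S=1$. Then $\ker j$ centralizes $S$, hence lies in $\Delta$ and is trivial.

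Let $S'=j(S)$ and let $T'$ be the closure of $j(T_\tor)$. As $T_\tor$ is divisible, $T'$ is a torus. It commutes with $S'$, and counting elements of order $2$ gives $\dim T'\geq\dim T$. Therefore
\[
    \dim H\geq\dim S'+\dim T'\geq\dim G,
\]
and equality holds throughout by the hypothesis on sizes. So $H^\circ=S'T'$, the torus $T'$ is the identity component of the center of $H^\circ$, and $j(T[m])=T'[m]$ for all $m$.

Put $H_\infty=j(G_\infty)$. Since $G_\infty/S\cong H_\infty/S'$ is a torsion group, we have $G_\infty\cap G^\circ=ST_\tor$ and $H_\infty\cap H^\circ=S'T'_\tor=j(ST_\tor)$. Hence $j$ induces an injection $G/G^\circ\to H/H^\circ$. It is bijective by the hypothesis on sizes, and we use it to identify both groups with a single finite group $\Pi$.

Write $T=L\otimes\R/\Z$ and $T'=L'\otimes\R/\Z$ for $\Pi$-lattices $L$ and $L'$. Choose a decomposition $\R/\Z=\Q/\Z\oplus D$ of abstract groups, so that $D$ is a $\Q$-vector space. The torsion-free normal subgroup $L\otimes D$ of $G$ meets $ST_\tor$ trivially, and the same holds in $H$. Thus
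\[
    G=(L\otimes D)\rtimes G_\infty,\qquad H=(L'\otimes D)\rtimes H_\infty,
\]
where both actions factor through $\Pi$. The map $j$ gives $\Pi$-isomorphisms $L/mL\cong L'/mL'$, so the characters of $L$ and $L'$ are congruent modulo every $m$ and hence equal. Therefore $L\otimes\Q\cong L'\otimes\Q$, and so $L\otimes D\cong L'\otimes D$, as $\Pi$-modules. Together with $j$, this gives an abstract isomorphism $G\to H$.
\end{proof}

\subsection{Linear independence}

We can now apply the method of \cite{Lovasz}, which passes from counting homomorphisms to counting embeddings.

\begin{proposition}
\label{prop:Independent}
Let $K_1,\ldots,K_r$ be compact Lie groups, no two of which are abstractly isomorphic. Then the functions $\Gamma\mapsto e_\Gamma(K_i)$ on finitely presented groups are linearly independent.
\end{proposition}
\begin{proof}
Suppose there is a nontrivial relation $\sum_ia_ie_\Gamma(K_i)=0$. By Section~\ref{subsec:Definable}, it holds for all finitely generated $\Gamma$. Discarding and renumbering terms, we may assume that every $a_i$ is nonzero and that $K_1$ has the largest size. By Lemmas~\ref{lem:Rigid} and \ref{lem:Recognize}, there is a rigid subgroup $\Gamma\leq K_1$ that embeds in none of $K_2,\ldots,K_r$.

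As $\Gamma$ is rigid, only finitely many nontrivial subgroups $N_1,\ldots,N_p$ occur as kernels of homomorphisms from $\Gamma$ to the $K_i$. For $J\subseteq\{1,\ldots,p\}$, let $N_J=\prod_{j\in J}N_j$. Then $e_{\Gamma/N_J}(K_i)$ is the number of classes in the finite set $R_\Gamma(K_i)$ that are trivial on $N_J$. By inclusion and exclusion, the number of conjugacy classes of embeddings $\Gamma\to K_i$ is
\[
    m_i=\sum_J(-1)^{|J|}e_{\Gamma/N_J}(K_i).
\]
Hence $\sum_ia_im_i=0$. But $m_1>0$ and $m_i=0$ for $i>1$, a contradiction.
\end{proof}

For an orbit space definable groupoid $\G$ and a compact Lie group $K$, let $|\G|_{\langle K\rangle}$ be the set of orbits whose isotropy groups are abstractly isomorphic to $K$. It is a finite union of weak orbit types and hence definable.

\begin{theorem}[What the $\chi_\Gamma$ determine]
\label{thrm:Complete}
For orbit space definable groupoids $\G$ and $\mathcal{H}$, the following are equivalent.
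\begin{enumerate}
\item[(i)] $\chi_\Gamma(\G)=\chi_\Gamma(\mathcal{H})$ for every finitely presented group $\Gamma$.
\item[(ii)] $\chi_\Gamma(\G)=\chi_\Gamma(\mathcal{H})$ for every finitely generated group $\Gamma$.
\item[(iii)] $\chi\big(|\G|_{\langle K\rangle}\big)=\chi\big(|\mathcal{H}|_{\langle K\rangle}\big)$ for every compact Lie group $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K_1,\ldots,K_r$ represent the abstract isomorphism classes of the isotropy groups of $\G$ and $\mathcal{H}$. By Proposition~\ref{prop:Abstract},
\[
    \chi_\Gamma(\G)-\chi_\Gamma(\mathcal{H})
    =\sum_{i=1}^r\Big(\chi\big(|\G|_{\langle K_i\rangle}\big)-\chi\big(|\mathcal{H}|_{\langle K_i\rangle}\big)\Big)e_\Gamma(K_i).
\]
So (iii) implies (ii), which implies (i). By Proposition~\ref{prop:Independent}, (i) implies (iii).
\end{proof}

\begin{corollary}
The $\Gamma$-Euler characteristics do not determine $\chi^{\mathrm{un}}$ in general. They do determine it among groupoids each of whose isotropy groups is abelian or has semisimple (possibly trivial) identity component.
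\end{corollary}
\begin{proof}
The first statement follows from Example~\ref{ex:U5}, with the groups viewed as groupoids with one object. For the second, an abstract isomorphism from a compact Lie group with semisimple identity component to a compact Lie group is continuous by Lemma~\ref{lem:vdW}. A compact abelian Lie group is determined by its component group and the $2$-torsion of its identity component, both of which are abstract invariants. So for these groups, condition (iii) of Theorem~\ref{thrm:Complete} says that the universal Euler characteristics agree.
\end{proof}

\end{document}
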